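\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\bS}{{\bf S}}
\newcommand{\hS}{\hat{\bf S}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bI}{{\bf I}}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill $\Box$ \medskip}

\begin{document}
\title{Permutation Excess Entropy and Mutual Information\\
for Arbitrary Finite-Alphabet Stationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haruna and Nakajima identified the permutation excess entropy with the mutual
information between the orderings of the past and of the future, for ergodic
Markov and hidden Markov processes. We prove this identity for every
finite-alphabet stationary process, ergodic or not, whose permutation excess
entropy exists. It holds with no condition at all if the defining limit is
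replaced by an upper limit or a logarithmic mean. The limit itself can fail to
exist, even for a binary mixing process with finite excess entropy. We give a
sharp series test for the word lengths at which convergence can fail, and the
sharp mixing rate that guarantees convergence.
\end{abstract}
{\bf Keywords:} Permutation Entropy; Excess Entropy; Mutual Information; Waiting Times

\section{Introduction}
The ordinal approach to time series, initiated by Bandt and Pompe \cite{BP},
replaces a block of observations by the permutation that sorts it. For a
stationary process on a finite alphabet this does not change the entropy rate
\cite{Amigo,AKK}, which is the leading coefficient in the growth of the block
entropy. The next term is the excess entropy, and it equals the mutual
information between the past and the future \cite{CF}. Its ordinal version is
more delicate, because sorting a block of length $L$ can destroy of order
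$\log L$ bits.

Haruna and Nakajima \cite{HN1} defined the permutation excess entropy. They
showed that it equals the excess entropy for ergodic Markov processes and can be
smaller without ergodicity. In \cite{HN2} they proved, again for ergodic Markov
processes, that it is the limiting mutual information between the permutation
types of two adjacent blocks. Both equalities were extended in \cite{HN3} to
hidden Markov models with a finite ergodic internal chain, which is the most
general case we know of in the literature. These proofs offset the factor
$\log L$ by an exponentially small probability, and that factor is singled out
in \cite{HN4} as the obstacle to weaker hypotheses. For general ergodic
processes, the excess entropy has been recovered from other ordinal quantities,
obtained by recording ties or by passing through hidden Markov approximations
\cite{HN5}. Partially ordered alphabets are studied in \cite{Haruna}.

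Here we keep the original definitions and treat all finite-alphabet stationary
processes. Let $\bE_L^*$ be the permutation entropy of a block of length $L$
minus $L$ times its rate, and let $\bI^*$ be the mutual information between the
orderings of the past and of the future. Our results are as follows.
\begin{itemize}
\item The upper limit and the logarithmic mean of $\bE_L^*$ always equal
$\bI^*$. So the identity of \cite{HN2} holds whenever the permutation excess
entropy $\lim_L\bE_L^*$ exists. We also compute the difference between $\bI^*$
and the excess entropy; it vanishes for ergodic processes
(Theorem \ref{main}).
\item Suppose that the excess entropy is finite. Then the intervals
$[2^k,2^{k+1})$ in which $\bE_L^*$ misses $\bI^*$ by more than a fixed amount
satisfy $\sum (\log k)/k<\infty$. Conversely, along any infinite family of
intervals with this property, $\bE_L^*\to-\infty$ for some binary mixing process
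with finite excess entropy (Theorem \ref{test}). Hence the theorems of
\cite{HN2,HN3} do not extend verbatim to ergodic processes.
\item The limit exists if the strong mixing coefficients are $o(1/\log m)$, but
need not exist if they are $O(1/\log m)$ (Theorem \ref{mixing}).
\item On a countably infinite alphabet the identity fails for an i.i.d.\ process
(Theorem \ref{geometric}). Nevertheless, $\bI^*$ equals the usual past--future
mutual information for every real-valued stationary ergodic process
(Theorem \ref{real}).
\end{itemize}
The main observation is that sorting loses more than a bounded amount of
information only when the waiting time for some letter is comparable to $L$. The
probabilities of these events are summable over dyadic scales for every
stationary process.

Section 2 collects the combinatorial facts we need. Section 3 bounds the
information lost by sorting in terms of waiting times. Section 4 proves the
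mutual information expression. Section 5 examines when the permutation excess
entropy exists, and Section 6 concludes.

\section{Values, Orderings and Ties}
Put $A_n=\{1,\dots,n\}$, and write $s_j^k=s_j\cdots s_k$. The {\it permutation
type} $\phi(s_1^L)$ of a word of real numbers is the permutation $\pi$ of
$\{1,\dots,L\}$ with $s_{\pi(1)}\le\cdots\le s_{\pi(L)}$, where equal values are
listed in their order of appearance.

\begin{Lem}\label{compare}
The type $\phi(s_1^L)$ and the truth values of the inequalities $s_j\le s_k$,
$1\le j<k\le L$, determine each other.
\end{Lem}
\begin{pf}
For $j<k$, the index $j$ precedes $k$ in $\pi(1)\cdots\pi(L)$ exactly when
$s_j\le s_k$.
\end{pf}

The {\it reduced word} $\psi(s_1^L)$ is obtained by replacing the smallest letter
occurring in $s_1^L$ by $1$, the next smallest by $2$, and so on. It records ties
as well as the ordering, like the modified permutations used in \cite{HN5}.
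Clearly $\phi\circ\psi=\phi$. In the other direction, the map $\mu$ of \cite{HN1}
sends a permutation $\pi$ to the word whose letter at position $\pi(i)$ is
\[
1+\#\{j<i : \pi(j)>\pi(j+1)\}.
\]
We call a word {\it split} if it contains two letters $a<b$ such that the last
$a$ comes before the first $b$.

For example, $52725$ is not split. Its type is $24153$, and
$\mu(24153)=21312=\psi(52725)$. The words $1112$, $1122$ and $1222$ are split.
They are distinct reduced words with the same type $1234$. In general, the split
words in $A_2^L$ are the words $1^i2^{L-i}$ with $0<i<L$.

The next lemma is a variant of the duality in \cite{HN1} that allows letters to
be absent from the word.

\begin{Lem}\label{dual}
\begin{itemize}
\item[(i)] At most $(L+1)^{n-1}$ words in $A_n^L$ have a given permutation type.
\item[(ii)] If $s_1^L$ is not split, then $\psi(s_1^L)=\mu(\phi(s_1^L))$.
\end{itemize}
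\end{Lem}
\begin{pf}
(i) A word is determined by its type and the numbers of occurrences of
$1,\dots,n-1$.

(ii) Let $\pi=\phi(s_1^L)$. If $s_{\pi(j)}=s_{\pi(j+1)}$, then $\pi(j)<\pi(j+1)$.
If $s_{\pi(j)}=a<b=s_{\pi(j+1)}$, then $\pi(j)$ is the position of the last $a$
and $\pi(j+1)$ is that of the first $b$. As the word is not split,
$\pi(j)>\pi(j+1)$. So the sorted word increases exactly at the descents of $\pi$.
\end{pf}

\section{Permutation Excess Entropy and Waiting Times}
Stationary processes are indexed by $\mathbb Z$, which is no loss of generality.
We write $\log$ for the logarithm to base $2$, $\mathbb E$ for expectation, and
$\eta(x)=-x\log x-(1-x)\log(1-x)$.

Throughout this section $\bS=(S_t)$ is any stationary process on $A_n$, with
entropy rate $h(\bS)=\lim_L H(S_1^L)/L$. The chain rule gives
$H(S_1^L|S_{-\infty}^0)=h(\bS)L$, so
\[
\bE_L(\bS):=H(S_1^L)-h(\bS)L=I(S_{-\infty}^0;S_1^L).
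\]
This increases to the {\it excess entropy}
$\bE(\bS)=I(S_{-\infty}^0;S_1^\infty)\in[0,\infty]$. The ordinal counterparts are
\[
h^*(\bS)=\lim_{L\to\infty}\frac{H(\phi(S_1^L))}{L},\qquad
\bE_L^*(\bS)=H(\phi(S_1^L))-h^*(\bS)L.
\]
Lemma \ref{dual} (i) yields the known equality $h^*(\bS)=h(\bS)$. The
{\it permutation excess entropy} is $\bE^*(\bS)=\lim_L\bE_L^*(\bS)$, and we say
that it exists if this limit exists in $[-\infty,\infty]$. We also put
\begin{equation}\label{defI}
\bI^*(\bS)=\lim_{L\to\infty}I(\phi(S_1^L);\phi(S_{L+1}^{2L}))
=\lim_{L\to\infty}I(\phi(S_{1-L}^0);\phi(S_1^L)).
\end{equation}
By Lemma \ref{compare} the last sequence is nondecreasing, so $\bI^*(\bS)$ is
defined in $[0,\infty]$, even for real-valued processes. The theorem of
\cite{HN2} states that $\bE^*(\bS)=\bI^*(\bS)$ if $\bS$ is ergodic Markov.

Sorting forgets two things: the names of the letters and some of the ties. We
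first account for the names. Let $\Sigma\subseteq A_n$ be the random set of
letters that occur in $\bS$. By the Poincar\'e recurrence theorem, almost surely
each letter of $\Sigma$ occurs both in $S_{-\infty}^0$ and in $S_1^\infty$. The
{\it reduced process} $\hS$ is defined by
\[
\hat S_t=\#\{a\in\Sigma : a\le S_t\}.
\]
It is stationary because $\Sigma$ is shift invariant. The loss due to ties is
measured by
\[
G_L=H(\psi(S_1^L)\,|\,\phi(S_1^L))\ge0.
\]

\begin{Lem}\label{reduce}
We have $\bE(\hS)=\bE(\bS)-H(\Sigma|\hat S_1^\infty)$ and
\begin{equation}\label{decomp}
\bE_L^*(\bS)=\bE_L(\hS)-G_L+o(1)\qquad(L\to\infty).
\end{equation}
\end{Lem}
\begin{pf}
The pairs $(S_1^L,\Sigma)$ and $(\hat S_1^L,\Sigma)$ determine each other. Hence
\[
H(S_1^L)-H(\hat S_1^L)=H(\Sigma|\hat S_1^L)-H(\Sigma|S_1^L)
\longrightarrow H(\Sigma|\hat S_1^\infty),
\]
since $\Sigma$ takes finitely many values and is a function of $S_1^\infty$. This
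gives $h(\hS)=h(\bS)$ and the first claim.

Let $\delta_L$ be the probability that some letter of $\Sigma$ is absent from
$S_1^L$. Then $\delta_L\to0$. If no such letter is absent, then
$\hat S_1^L=\psi(S_1^L)$. In all cases $\psi(\hat S_1^L)=\psi(S_1^L)$, and
$\hat S_1^L$ is determined by this reduced word together with its own set of
letters, for which there are at most $2^n$ choices. Therefore
\[
H(\hat S_1^L|\psi(S_1^L))\le\eta(\delta_L)+n\delta_L\longrightarrow0.
\]
Now (\ref{decomp}) follows from the chain rule
$H(\hat S_1^L)=H(\phi(S_1^L))+G_L+H(\hat S_1^L|\psi(S_1^L))$.
\end{pf}

To estimate $G_L$, define the forward and backward waiting times for a letter $a$
by
\[
\tau_a=\inf\{t\ge1:S_t=a\},\qquad \sigma_a=\inf\{t\ge1:S_{1-t}=a\}.
\]
Almost surely both are finite if $a\in\Sigma$, and both are infinite otherwise.
The following facts are classical in the theory of recurrence times, cf.\
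\cite{Kac}.

\begin{Lem}\label{wait}
\begin{itemize}
\item[(i)] $\sigma_a$ and $\tau_a$ have the same law, and
$\Pr\{\tau_a=t\}\le1/t$ for every integer $t\ge1$.
\item[(ii)] Given $\sigma_a+\tau_a=m+1<\infty$, each of $\sigma_a$ and $\tau_a$ is
uniform on $\{1,\dots,m\}$.
\end{itemize}
\end{Lem}
\begin{pf}
(i) Both $\Pr\{\sigma_a>t\}$ and $\Pr\{\tau_a>t\}$ are the probability that $t$
consecutive letters avoid $a$. Dropping the condition $S_1\ne a$ and shifting
gives $\Pr\{\tau_a=t+1\}\le\Pr\{\tau_a=t\}$, whence $t\Pr\{\tau_a=t\}\le1$.

(ii) By stationarity, $\Pr\{\sigma_a=i,\tau_a=j\}$ depends only on $i+j$.
\end{pf}

Let $c_L$ be the probability that $S_1^L$ is split. It replaces the probability,
used in \cite{HN1,HN2,HN3}, that the type fails to determine the word. That
probability need not tend to zero.

\begin{Lem}\label{split}
We have
\begin{equation}\label{cbound}
c_L\le2\sum_{a\in A_n}\Pr\{L/2<\tau_a\le L\}\longrightarrow0
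\end{equation}
and
\begin{equation}\label{Gbound}
G_L\le(n-1)c_L\log L+o(1).
\end{equation}
If $n=2$, then $G_L=c_L\log L+o(1)$.
\end{Lem}
\begin{pf}
Suppose that the last $a$ in $S_1^L$ is at position $u$, the first $b$ is at
position $v$, and $u<v$. Then $v=\tau_b$, while $L+1-u$ is the backward waiting
time $\inf\{t\ge1:S_{L+1-t}=a\}$, which has the law of $\tau_a$. These two numbers
are at most $L$ and their sum exceeds $L$. So one of them lies in $(L/2,L]$, and a
union bound gives the inequality in (\ref{cbound}). Each term is at most
$\Pr\{L/2<\tau_a<\infty\}$, which tends to $0$.

Let $B$ be the indicator of the event that $S_1^L$ is split. By Lemma \ref{dual},
\[
G_L\le H(B)+H(\psi(S_1^L)|\phi(S_1^L),B)\le\eta(c_L)+(n-1)c_L\log(L+1),
\]
which gives (\ref{Gbound}).

Now let $n=2$ and $x_i=\Pr\{S_1^L=1^i2^{L-i}\}$ for $0<i<L$, so that
$\sum_ix_i=c_L$. By Lemma \ref{wait} (i),
\[
x_i\le\min\bigl(\Pr\{\tau_2=i+1\},\Pr\{\sigma_1=L-i+1\}\bigr)\le2/L.
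\]
The split words are reduced and all have the same type. Hence
\[
G_L\ge H(\psi(S_1^L)|\phi(S_1^L),B)=\sum_{i}x_i\log\frac{c_L}{x_i}
\ge c_L\log\frac{c_LL}{2}=c_L\log L+o(1).
\]
\end{pf}

We shall see that $c_L\log L$ can be unbounded. It is, however, small at most
scales. For $k\ge0$ put
\[
D_k=\{2^k,\dots,2^{k+1}-1\},\qquad
\epsilon_{a,k}=\Pr\{\tau_a\in D_k\},\qquad \gamma_k=\max_{L\in D_k}c_L.
\]
By (\ref{cbound}),
\begin{equation}\label{gamma}
\gamma_k\le2\sum_{a\in A_n}(\epsilon_{a,k-1}+\epsilon_{a,k})\quad(k\ge1),
\qquad\text{so}\qquad\sum_{k\ge1}\gamma_k\le4n.
\end{equation}

\begin{Lem}\label{logmean}
$\sum_{L=1}^N G_L/L=o(\log N)$ as $N\to\infty$.
\end{Lem}
\begin{pf}
Let $N\in D_m$. Since $\sum_{L\in D_k}1/L\le1$,
\[
\frac1{m+1}\sum_{L=1}^N\frac{c_L\log L}{L}\le\sum_{k=1}^m\frac{k+1}{m+1}\gamma_k.
\]
The right-hand side tends to $0$ by (\ref{gamma}) and dominated convergence. The
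claim follows from (\ref{Gbound}).
\end{pf}

\section{Mutual Information Expression in the General Case}
We now evaluate $\bI^*(\bS)$. This step needs no restriction on the alphabet, so
let $\bS$ be a real-valued stationary process. Let $\nu$ be the conditional law of
$S_0$ given the shift-invariant $\sigma$-field, and put
\[
U_t=\nu((-\infty,S_t]),\qquad V_t=\nu((-\infty,S_t)).
\]
We use two standard results.
\begin{itemize}
\item[(a)] Almost surely, the empirical distribution function of $S_1,\dots,S_N$
converges uniformly to the distribution function of $\nu$ \cite{Tucker}. By
uniformity the left limits converge too. By time reversal the same holds for
$S_{-N},\dots,S_{-1}$.
\item[(b)] If $\sigma$-fields $\mathcal P_L$ and $\mathcal F_L$ increase to
$\mathcal P$ and $\mathcal F$, then
$I(\mathcal P_L;\mathcal F_L)\to I(\mathcal P;\mathcal F)$ in $[0,\infty]$
\cite[Chapter 2]{Pinsker}.
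\end{itemize}
The idea of recovering $U_t$ from frequencies of order relations is taken from
Keller and Sinn \cite{KS}. Here it must be done within each half-line separately,
in the presence of ties and without ergodicity.

\begin{Thm}\label{real}
Every real-valued stationary process satisfies
$\bI^*(\bS)=I(U_{-\infty}^0;U_1^\infty)$. If $\bS$ is ergodic, then
$\bI^*(\bS)=I(S_{-\infty}^0;S_1^\infty)$.
\end{Thm}
\begin{pf}
Call $x$ exceptional if $\nu((x-\delta,x])=0$ or $\nu([x,x+\delta))=0$ for some
$\delta>0$. Such a point is not an atom. It lies outside the support of $\nu$ or
is one of the countably many endpoints of the intervals complementary to the
support. So the exceptional points form a $\nu$-null set. Each $S_t$ has
conditional law $\nu$, and hence almost surely no $S_t$ is exceptional. Thus
$S_j<S_k$ implies $U_j<U_k$ and $V_j<V_k$. Almost surely, then,
\begin{equation}\label{order}
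S_j\le S_k\iff U_j\le U_k\iff V_j\le V_k\qquad\text{for all }j,k.
\end{equation}

By Lemma \ref{compare}, the $\sigma$-fields generated by $\phi(S_{1-L}^0)$ and by
$\phi(S_1^L)$ increase with $L$. Their limits $\mathcal P$ and $\mathcal F$ are
generated by the events $\{S_j\le S_k\}$ with $j<k\le0$ and with $1\le j<k$,
respectively. We work modulo null sets. By (\ref{order}),
$\mathcal P\subseteq\sigma(U_{-\infty}^0)$ and
$\mathcal F\subseteq\sigma(U_1^\infty)$. Conversely, for $t\le0$, (a) gives
\[
U_t=\lim_{N\to\infty}\tfrac1N\#\{-N\le j<t: S_j\le S_t\},
\]
which is $\mathcal P$-measurable. For $t\ge1$, (a) and (\ref{order}) give
\[
V_t=\lim_{N\to\infty}\tfrac1N\#\{t<j\le N: S_j<S_t\},\qquad
U_t=\lim_{N\to\infty}\tfrac1N\#\{1\le j\le N: V_j\le V_t\}.
\]
The first formula shows that $V_1^\infty$ is $\mathcal F$-measurable, and the
second then shows the same for $U_1^\infty$. So both inclusions are equalities,
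and the first claim follows from (\ref{defI}) and (b).

If $\bS$ is ergodic, then $\nu$ is not random, and $U_t$ is a function of $S_t$.
Since $S_t$ is not exceptional, also
$S_t=\inf\{x:\nu((-\infty,x])\ge U_t\}$. This proves the second claim.
\end{pf}

\begin{Lem}\label{finiteI}
If $\bS$ is a stationary process on $A_n$, then $\bI^*(\bS)=\bE(\hS)$.
\end{Lem}
\begin{pf}
Let $t\ge1$. Every letter of $\Sigma$ occurs in $S_1^\infty$. So, by
(\ref{order}), $\hat S_t$ is the number of distinct values in $U_1^\infty$ that
are at most $U_t$. Conversely, $U_t$ is the limiting frequency of the indices
$j\ge1$ with $\hat S_j\le\hat S_t$. Thus $U_1^\infty$ and $\hat S_1^\infty$
determine each other, and likewise $U_{-\infty}^0$ and $\hat S_{-\infty}^0$. Now
apply Theorem \ref{real}.
\end{pf}

Combining this with Section 3 gives the main theorem.

\begin{Thm}\label{main}
Every finite-alphabet stationary process $\bS$ satisfies, in $[0,\infty]$,
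\begin{equation}\label{maineq}
\bI^*(\bS)=\limsup_{L\to\infty}\bE_L^*(\bS)
=\lim_{N\to\infty}\frac1{\ln N}\sum_{L=1}^N\frac{\bE_L^*(\bS)}{L}
=\bE(\bS)-H(\Sigma|\hat S_1^\infty).
\end{equation}
In particular,
\[
\bE^*(\bS)=\lim_{L\to\infty}I(\phi(S_1^L);\phi(S_{L+1}^{2L}))
\]
whenever $\bE^*(\bS)$ exists. If $\bS$ is ergodic, the common value in
(\ref{maineq}) is $\bE(\bS)$.
\end{Thm}
\begin{pf}
The first and last expressions equal $\bE(\hS)$ by Lemmas \ref{finiteI} and
\ref{reduce}. Since $\bE_L(\hS)\to\bE(\hS)$, (\ref{decomp}) and
Lemma \ref{logmean} show that the logarithmic mean converges to $\bE(\hS)$. The
upper limit is at least the logarithmic mean. It is at most $\bE(\hS)$ by
(\ref{decomp}), because $G_L\ge0$. In the ergodic case $\Sigma$ is almost surely
constant.
\end{pf}

Formula (\ref{maineq}) evaluates the gap for non-ergodic processes first observed
in \cite{HN1}. Since $\hat S_1^\infty$ determines $|\Sigma|$, the gap is at most
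$\log\binom{n}{\lfloor n/2\rfloor}$. For $n\ge2$ this value is attained by choosing
$\Sigma$ uniformly among the sets of size $\lfloor n/2\rfloor$ and then drawing
the letters independently and uniformly from $\Sigma$.

\section{Existence of Permutation Excess Entropy}
In this section we ask when the upper limit in Theorem \ref{main} is a limit. We
also show that the finite alphabet is needed.

\begin{Cor}\label{exist}
Let $\bS$ be a stationary process on $A_n$.
\begin{itemize}
\item[(i)] If $\Pr\{L/2<\tau_a\le L\}=o(1/\log L)$ for every $a$, then
$\bE^*(\bS)$ exists.
\item[(ii)] If $n=2$ and $\bE(\bS)<\infty$, then
\begin{equation}\label{binary}
\bE_L^*(\bS)=\bI^*(\bS)-c_L\log L+o(1),
\end{equation}
and $\bE^*(\bS)$ exists if and only if $c_L\log L\to0$.
\end{itemize}
\end{Cor}
\begin{pf}
Part (i) and (\ref{binary}) follow from (\ref{decomp}) and Lemmas \ref{split} and
\ref{finiteI}. By Theorem \ref{main}, the only possible limit in (\ref{binary}) is
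$\bI^*(\bS)$.
\end{pf}

Condition (i) holds if each $\log\tau_a$ is integrable on $\{\tau_a<\infty\}$. This
covers every stationary finite-state hidden Markov model, ergodic or not. There
$\tau_a$ is a hitting time of a finite Markov chain, so
$\Pr\{L<\tau_a<\infty\}$ decays geometrically.

Finite excess entropy improves on the summability in (\ref{gamma}). The reason is
that the past reveals the order of magnitude of $\tau_a$.

\begin{Lem}\label{scale}
$\sum_{k\ge0}\epsilon_{a,k}\log(1/\epsilon_{a,k})\le\bE(\bS)+6$ for every
stationary process on $A_n$ and every letter $a$.
\end{Lem}
\begin{pf}
Let $J=\lfloor\log\tau_a\rfloor$ and $J'=\lfloor\log\sigma_a\rfloor$. Put
$Z=J-J'$, with $Z=0$ when both are infinite. Condition on $\sigma_a+\tau_a=m+1$.
Then $|Z|\le1+\log(m/\tau_a)+\log(m/\sigma_a)$. By Lemma \ref{wait} (ii), each of
the two logarithms has conditional mean $m^{-1}\log(m^m/m!)\le\log e$. So
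$\mathbb E|Z|\le1+2\log e$. Gibbs' inequality, applied with the distribution
$2^{-|z|}/3$ on $\mathbb Z$, gives $H(Z)\le\log3+\mathbb E|Z|<6$. Since $J'$ is a
function of $S_{-\infty}^0$ and $J$ is a function of $S_1^\infty$,
\[
H(J)=I(J';J)+H(J|J')\le\bE(\bS)+H(Z).
\]
The sum in the statement is at most $H(J)$.
\end{pf}

Our counterexamples alternate runs of $1$'s with runs of $2$'s. The two runs of a
pair share a random time scale but are otherwise independent. Let
$K\subseteq\{2,3,\dots\}$, and let $\lambda=(\lambda_k)_{k\in K}$ be a strictly
positive probability vector with entropy $H(\lambda)$. Put
\[
f_k=\frac{\lambda_k2^{-k}}{\sum_{j\in K}\lambda_j2^{-j}}.
\]
Define a transition matrix $P$ on $K\times\{1,2\}$ as follows. In state $(k,i)$
the chain stays with probability $1-2^{-k}$ and jumps otherwise. From $(k,1)$ it
jumps to $(k,2)$. From $(k,2)$ it jumps to $(j,1)$, where $j$ is drawn from $f$.

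The distribution $\rho(k,i)=\lambda_k/2$ is stationary, because under $\rho$ the
flows into and out of $(k,i)$ both equal $\lambda_k2^{-k}/2$. Let $(Y_t)$ be the
stationary chain, and let $\bS^\lambda$ be its second coordinate.

Recall that the strong mixing coefficient $\alpha(m)$ of a process is the supremum
of $|\Pr(A\cap B)-\Pr(A)\Pr(B)|$ over $A\in\sigma(S_{-\infty}^0)$ and
$B\in\sigma(S_m^\infty)$. The process is {\it strongly mixing} if $\alpha(m)\to0$,
and it is then ergodic.

\begin{Lem}\label{chain}
The process $\bS^\lambda$ is strongly mixing, and
$\bE(\bS^\lambda)\le1+H(\lambda)$. Moreover, $c_L\log L\ge k\lambda_k/64$ for all
$k\in K$ and $L\in D_k$.
\end{Lem}
\begin{pf}
Write $\|\cdot\|$ for the $\ell^1$ norm. The Markov property gives
\begin{equation}\label{alpha}
\alpha(m)\le\sum_y\rho(y)\|P^m(y,\cdot)-\rho\|.
\end{equation}
The chain is irreducible and aperiodic and has a stationary distribution. So each
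norm tends to $0$, and $\alpha(m)\to0$ by dominated convergence. The past and the
future are conditionally independent given $Y_0$, whence
$\bE(\bS^\lambda)\le H(Y_0)=1+H(\lambda)$.

If $Y_1=(k,1)$ and the path $Y_1^L$ has exactly one jump, then $S_1^L$ is split.
For $L\in D_k$ this gives
\[
c_L\ge\frac{\lambda_k}{2}\,(L-1)2^{-k}\,(1-2^{-k})^{L-2}
\ge\frac{\lambda_k}{2}\cdot\frac12\cdot\frac1{16},
\]
where we used $(1-2^{-k})^{2^k}\ge1/4$. Finally, $\log L\ge k$.
\end{pf}

We can now describe exactly at which scales convergence can fail.

\begin{Thm}\label{test}
\begin{itemize}
\item[(i)] Let $\bS$ be a finite-alphabet stationary process with
$\bE(\bS)<\infty$, and let $\delta>0$. Let $K$ be the set of $k\ge2$ such that
$|\bE_L^*(\bS)-\bI^*(\bS)|>\delta$ for some $L\in D_k$. Then
\begin{equation}\label{series}
\sum_{k\in K}\frac{\log k}{k}<\infty.
\end{equation}
\item[(ii)] Conversely, let $K\subseteq\{2,3,\dots\}$ be an infinite set satisfying
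(\ref{series}). Then there is a strongly mixing stationary process $\bS$ on $A_2$
with $\bE(\bS)<\infty$ such that $\bE_L^*(\bS)\to-\infty$ as $L\to\infty$ within
$\bigcup_{k\in K}D_k$. In particular, $\bE^*(\bS)$ does not exist.
\end{itemize}
\end{Thm}
\begin{pf}
(i) By (\ref{decomp}) and Lemma \ref{finiteI},
$\bE_L^*(\bS)=\bI^*(\bS)-G_L+o(1)$. So (\ref{Gbound}) gives
$n(k+1)\gamma_k\ge\delta/2$ for all large $k\in K$. By (\ref{gamma}), there are
then $a\in A_n$ and $j\in\{k-1,k\}$ with
\[
\epsilon_{a,j}\ge\frac{\gamma_k}{4n}\ge\frac{\delta'}{k},
\qquad\text{where }\delta'=\frac{\delta}{16n^2}.
\]
The function $x\log(1/x)$ increases near $0$, and $\epsilon_{a,j}\to0$ as
$j\to\infty$. Hence, for all large $k\in K$,
\[
\frac{\delta'}{k}\log\frac{k}{\delta'}
\le\sum_{a\in A_n}\sum_{j=k-1}^{k}\epsilon_{a,j}\log\frac1{\epsilon_{a,j}}.
\]
The right-hand side is summable in $k$ by Lemma \ref{scale}.

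(ii) As for any convergent series of positive terms, there are weights $w_k\ge1$
with $w_k\to\infty$ and $\sum_{k\in K}w_k(\log k)/k<\infty$. Put
$W=\sum_{k\in K}w_k/k$ and $\lambda_k=w_k/(Wk)$. Then
$H(\lambda)\le\sum_{k\in K}\lambda_k\log(Wk)<\infty$. By Lemma \ref{chain}, the
process $\bS=\bS^\lambda$ is strongly mixing and has finite excess entropy, and
$c_L\log L\ge w_k/(64W)$ for $k\in K$ and $L\in D_k$. The divergence now follows
from (\ref{binary}). The limit does not exist, since the upper limit is
nonnegative by Theorem \ref{main}.
\end{pf}

In (ii), all the terms $\bE_L^*(\bS)$ are at most $\bE(\bS)$, and $D_k$ contains
more than half of the lengths below $2^{k+1}$. So the arithmetic means of
$\bE_L^*(\bS)$ are also unbounded below. They cannot replace the logarithmic means
in Theorem \ref{main}.

The next theorem gives the threshold in terms of mixing. Its first part is also
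within reach of the estimates in \cite{HN3}. The second part shows that no weaker
rate condition suffices.

\begin{Thm}\label{mixing}
\begin{itemize}
\item[(i)] If a finite-alphabet stationary process $\bS$ has
$\alpha(m)=o(1/\log m)$, then $\bE^*(\bS)$ exists and
$\bE^*(\bS)=\bI^*(\bS)=\bE(\bS)$.
\item[(ii)] There is a stationary process $\bS$ on $A_2$ with
$\alpha(m)=O(1/\log m)$ and $\bE(\bS)\le3$ for which $\bE^*(\bS)$ does not exist.
\end{itemize}
\end{Thm}
\begin{pf}
(i) It suffices to consider letters $a$ with $p=\Pr\{S_0=a\}>0$. Let $u_r$ be the
probability that $S_m,S_{2m},\dots,S_{rm}$ all differ from $a$. Then
$u_r\le(1-p)u_{r-1}+\alpha(m)$. With $m=\lfloor\sqrt{L/2}\rfloor$ we obtain
\[
\Pr\{\tau_a>L/2\}\le u_m\le(1-p)^m+\alpha(m)/p=o(1/\log L).
\]
Now apply Corollary \ref{exist} (i) and Theorem \ref{main}.

(ii) Take $\bS=\bS^\lambda$ with $K=\{2,4,8,\dots\}$ and $\lambda_k=1/k$. Then
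$H(\lambda)=2$. By Lemma \ref{chain}, $\bE(\bS)\le3$ and
$\limsup_Lc_L\log L\ge1/64$. So $\bE^*(\bS)$ does not exist, by
Corollary \ref{exist} (ii). It remains to bound $\alpha(m)$.

Let $y_0=(2,1)$, so that $\rho(y_0)=1/4$. Put $T=\inf\{t\ge0:Y_t=y_0\}$ and
$\theta(m)=\Pr\{T>m\}$. Let $T_1$ be the first positive time at which a new scale
is drawn from $f$. From an initial state $(k,i)$, the mean of $T_1$ is at most
$2^{k+1}$. Markov's inequality, used for the scales with $2^k\le\sqrt m$, gives
\[
\Pr\{T_1>m/2\}\le\frac4{\sqrt m}+\sum_{k\in K,\ 2^k>\sqrt m}\frac1k
\le\frac4{\sqrt m}+\frac4{\log m}.
\]
From time $T_1$ on, the chain runs through i.i.d.\ pairs of runs. Their mean length
$\sum_kf_k2^{k+1}$ is finite, and each pair starts at $y_0$ with probability
$f_2>0$. By Wald's identity, the further time needed to reach $y_0$ has finite
mean. Hence $\theta(m)=O(1/\log m)$.

The sequence $d(m)=\|P^m(y_0,\cdot)-\rho\|$ is nonincreasing and tends to $0$. The
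strong Markov property at time $T$ gives
\begin{equation}\label{restart}
\|P^{2m}(y,\cdot)-\rho\|\le2\Pr\{T>m\,|\,Y_0=y\}+d(m).
\end{equation}
The signed measure $\xi=P^m(y_0,\cdot)-\rho$ has total mass $0$. Also
$|\xi|\le4\rho$, because $\rho(y_0)P^m(y_0,y)\le\rho(y)$. By (\ref{restart}),
\[
d(3m)=\Bigl\|\sum_y\xi(y)\bigl(P^{2m}(y,\cdot)-\rho\bigr)\Bigr\|
\le8\theta(m)+d(m)^2.
\]
Thus $d(3^{j+1})\le C/j+d(3^j)/2$ for some constant $C$ and all large $j$.
Induction gives $d(3^j)=O(1/j)$, and monotonicity gives $d(m)=O(1/\log m)$.
Finally, (\ref{alpha}) and (\ref{restart}) yield
$\alpha(2m+1)\le\alpha(2m)\le2\theta(m)+d(m)=O(1/\log m)$.
\end{pf}

On an infinite alphabet, the existence of $\bE^*(\bS)$ no longer implies the
identity. The change of variables in the next proof is MacMahon's classical one
from the theory of the major index. See \cite{Coopman} for the connection with
geometric samples.

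\begin{Thm}\label{geometric}
Let $\bS$ be i.i.d.\ with $\Pr\{S_t=i\}=2^{-i}$ for $i\ge1$. Then $\bI^*(\bS)=0$,
whereas $\bE^*(\bS)$ exists, is finite, and satisfies
\[
\bE^*(\bS)=-\sum_{j=1}^\infty\frac{\eta(2^{-j})}{1-2^{-j}}<-2.
\]
\end{Thm}
\begin{pf}
Independence gives $\bI^*(\bS)=0$. The words of type $\pi$ correspond bijectively
to the vectors $(g_1,\dots,g_L)$ of nonnegative integers, through
\[
g_1=s_{\pi(1)}-1,\qquad
g_i=s_{\pi(i)}-s_{\pi(i-1)}-\mathbf 1\{\pi(i-1)>\pi(i)\}\quad(i\ge2).
\]
The sum $\sum_ts_t$ equals $\sum_i(L-i+1)g_i$ plus a constant depending only on
$\pi$. Given $\pi$, the $g_i$ are therefore independent and geometric with ratios
$2^{-(L-i+1)}$. A geometric law with ratio $r$ has entropy $\eta(r)/(1-r)$. Since
$H(S_1^L)=2L$, we obtain
\[
H(\phi(S_1^L))=2L-\sum_{j=1}^L\frac{\eta(2^{-j})}{1-2^{-j}}.
\]
The series converges and its first term is $2$. Hence $h^*(\bS)=2$, and the
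formula follows.
\end{pf}

\section{Conclusions}
On a finite alphabet, the mutual information expression of the permutation excess
entropy needs neither a Markov structure nor ergodicity. The only obstruction is
that the defining limit may not exist. This comes from the rule for breaking ties,
and it disappears on taking the upper limit or the logarithmic mean. For binary
processes with finite excess entropy, Corollary \ref{exist} decides existence from
the probability of split words alone. We have not obtained an equally explicit
necessary and sufficient condition for an individual process on three or more
letters.

\end{document}
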